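\documentclass[11pt,reqno,british]{article}

\usepackage[utf8]{inputenc}
\usepackage[sc]{mathpazo}
\usepackage{babel,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Lie}[1]{\operatorname{\textsl{#1}}}
\newcommand{\GL}{\Lie{GL}}
\newcommand{\SO}{\Lie{SO}}
\newcommand{\Spin}{\Lie{Spin}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
  \LARGE\bfseries A potential for Spin(7)-manifolds\\
  with three-torus symmetry
\end{center}
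\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Torsion-free \( \Spin(7) \)-manifolds with a free three-torus action
  and a multi-moment map were described by Madsen using triples of
  symplectic forms on four-manifolds. We give a short proof of his
  theorem that needs no \( G_2 \)-geometry. The \( \Spin(7) \)-form is
  written explicitly in terms of a time-dependent \( \bR^3 \)-valued
  one-form on the four-manifold, and it is closed exactly when this
  potential solves one equation of second order.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject
  Classification: Primary 53C29; Secondary 53C15, 53D20, 35A10}}

\section{Introduction}
\label{sec:introduction}

The group \( \Spin(7) \) is one of the two exceptional Riemannian
holonomy groups. Local metrics with this holonomy are due to Bryant
\cite{Bryant}, complete ones to Bryant and Salamon \cite{BS}, and
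compact ones to Joyce \cite{Joyce}. Madsen \cite[Theorem 3.8]{Madsen}
showed that, in the presence of a free \( T^3 \) symmetry with a
multi-moment map, the geometry is encoded by three symplectic forms, a
volume form and a curvature form on a four-manifold~\( M \). Madsen
and Swann return to this correspondence in \cite{MS:closed} and use it
to build examples in \cite{MS:larger}.

The proof in \cite{Madsen} computes the \( \Spin(7) \)-form in a frame
depending on six functions and constructs a family of cosymplectic
\( G_2 \)-structures on a torus bundle over \( M \). These are evolved
by a modification of Hitchin's flow \cite{Hitchin}, which gives
coupled equations for the triple, the connection, the volume form and
the matrix of wedge products. One could instead appeal to the general
embedding theorem for analytic cosymplectic \( G_2 \)-structures
\cite{Bryant:nonemb,CLSS}. That moves the work into Cartan--K\"ahler
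theory, or into the theory of stable forms and a Cauchy problem for
the \( 35 \) components of a four-form on a seven-manifold.

Our proof rests on two observations. First, the expression for the
\( \Spin(7) \)-form is \( \GL(3,\bR) \)-invariant, so it can be read
off from the flat model without a frame calculation. Second, the
evolution of the triple and of the volume form can be integrated in
closed form. What remains is the single equation
\begin{equation*}
  \alpha''\times\sigma=d\tau
\end{equation*}
for a triple \( \alpha \) of one-forms on \( M \), where \( \sigma \)
and \( \tau \) are explicit polynomials in \( t \) and \( d\alpha \).
Since this equation lives on \( M \), we need not check that a flow
preserves the symmetry or the shape of the four-form, nor put an
analytic structure on the torus bundle.

From \cite{Madsen} we keep the multi-moment map as time coordinate and
the use of the Cauchy--Kovalevskaya Theorem, but we assume no result
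of that paper. The propagation of the constraints is the usual
argument for Hitchin's flow. Second-order evolution equations on a
four-manifold occur in Apostolov and Salamon's K\"ahler reduction of
\( G_2 \)-metrics \cite{AS}, and the dual triple \( \tau \) appears in
work on the hypersymplectic flow \cite{FY,Petcu}.

Section \ref{sec:red} contains the linear algebra and the reduction to
four dimensions. In section \ref{sec:inv} we introduce the potential,
solve its equation and deduce the theorem. Section \ref{sec:ex} gives
the potential in two examples.

\section{Reduction via a normal form}
\label{sec:red}

Triples of forms are regarded as columns, and \( (ijk) \) is a cyclic
permutation of \( (123) \) whenever these three indices occur
together. We write
\begin{equation*}
  a\cdot b=\sum_{i=1}^3a_i\wedge b_i,\qquad
  (a\times b)_i=a_j\wedge b_k-a_k\wedge b_j.
\end{equation*}
For a triple \( \theta \) of one-forms we put
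\( \hat\theta_i=\theta_j\wedge\theta_k \) and
\( \theta_{123}=\theta_1\wedge\theta_2\wedge\theta_3 \).

A \emph{\( \Spin(7) \)-structure} on an eight-manifold is a four-form
\( \Phi \) that at each point is given, in some coframe, by
\begin{equation}
  \label{eq:model}
  \begin{gathered}
    \Phi_0=e_{1234}-\sum_{i=1}^3(e_{jk}+e_{i4})\wedge s_i+e_{5678},\\
    s=(e_{58}+e_{67},\ e_{57}-e_{68},\ -e_{56}-e_{78}).
  \end{gathered}
\end{equation}
The stabiliser of \( \Phi_0 \) is \( \Spin(7)\subset\SO(8) \), so
these coframes are orthonormal for a metric \( g \). The structure is
torsion-free if and only if \( d\Phi=0 \), and \( g \) is then
Ricci-flat \cite{Bryant,Fernandez}. We also use the standard fact that
\( \Spin(7) \) is transitive on orthonormal triples in \( \bR^8 \),
see \cite[Lemma 4.4]{MS:closed}.

\begin{definition}
  A triple \( \sigma \) of two-forms on a four-dimensional vector
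  space \( H \) is \emph{definite} if, for some volume form
  \( \vol \), the matrix \( Q=(q_{ij}) \) given by
  \( \sigma_i\wedge\sigma_j=2q_{ij}\vol \) is positive definite. Such
  volume forms are called \emph{compatible}. A triple of closed
  two-forms on a four-manifold that is definite at each point is a
  \emph{weakly coherent symplectic triple}.
\end{definition}

The wedge product on \( \Lambda^2H^* \) has signature \( (3,3) \), so
a definite triple is a basis of a maximal positive subspace, as in
\cite{Madsen}. For a compatible volume form \( \mu=f\vol \), the
\emph{dual triple}
\begin{equation}
  \label{eq:dual}
  \tau=fQ^{-1}\sigma
\end{equation}
is the basis of the same subspace determined by
\( \tau_i\wedge\sigma_j=2\delta_{ij}\mu \).

A maximal positive subspace is the space of self-dual forms of a
unique conformal structure, which depends continuously on it
\cite[\S1.1]{DK}. Hence \( H^* \) has a basis \( e_5,\dots,e_8 \),
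unique up to \( \SO(4) \), with
\begin{equation}
  \label{eq:C}
  e_{5678}=\mu,\qquad s=C\sigma\quad\text{for some }C\in\GL(3,\bR).
\end{equation}
We call \( \sigma \) \emph{right-handed} if \( \det C>0 \). As
\( \SO(4) \) is connected, this does not depend on the choices made,
and it is preserved in continuous families of definite triples.
Exactly one of \( \pm\sigma \) is right-handed.

\begin{lemma}
  \label{lem:form}
  Let \( \langle\eta,\theta_1,\theta_2,\theta_3\rangle\oplus H^* \) be
  an eight-dimensional space of one-forms, let \( \sigma \) be a
  definite triple on \( H \), and let \( \mu \) be a compatible volume
  form. Put
  \begin{equation}
    \label{eq:Phi}
    \Phi=\eta\wedge\beta+\psi,\qquad
    \beta=\theta\cdot\tau-\theta_{123},\qquad
    \psi=\mu-\hat\theta\cdot\sigma.
  \end{equation}
  For \( B\in\GL(3,\bR) \) with \( b=\det B \), the substitution
  \begin{equation}
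    \label{eq:subst}
    (\eta,\theta,\sigma,\mu)\longmapsto
    (b^{-1}\eta,\ B\theta,\ b^{-1}B\sigma,\ \mu)
  \end{equation}
  changes neither \( \Phi \) nor the handedness of \( \sigma \). If
  \( \sigma \) is right-handed, then \( \Phi=\Phi_0 \) in a basis with
  \( e_1,e_2,e_3\in\langle\theta_1,\theta_2,\theta_3\rangle \),
  \( e_4\in\langle\eta\rangle \) and \( e_5,\dots,e_8\in H^* \).
\end{lemma}

\begin{proof}
  The substitution multiplies \( \theta_{123} \) by \( b \), and both
  \( \hat\theta \) and \( \tau \) by \( b(B^t)^{-1} \). So it
  preserves each term of \( \Phi \). It preserves handedness because
  \( \det(b^{-1}B)=b^{-2} \). If \( \sigma \) is right-handed, take
  \( C \) from \eqref{eq:C} and put \( B=(\det C)^{-1/2}C \). Then
  \( b^{-1}B=C \), so the substitution brings the data to the form
  \begin{equation}
    \label{eq:standard}
    \eta=e_4,\qquad\theta=(e_1,e_2,e_3),\qquad\sigma=\tau=s,\qquad
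    \mu=e_{5678}.
  \end{equation}
  For these data \eqref{eq:Phi} is \eqref{eq:model}.
\end{proof}

Now let \( T^3=\bR^3/\bZ^3 \) act freely on a torsion-free
\( \Spin(7) \)-manifold \( (Y,\Phi) \), preserving \( \Phi \), with
generators \( U=(U_1,U_2,U_3) \). Let \( \nu \) be a
\emph{multi-moment map}, that is, an invariant function whose
differential is \( \eta=\Phi(U_1,U_2,U_3,\cdot) \). Let \( \theta \)
be the connection form that has \( \theta_i(U_j)=\delta_{ij} \) and
vanishes on vectors orthogonal to the orbits. Put
\( H=\ker\theta\cap\ker\eta \) and
\begin{equation}
  \label{eq:data}
  \sigma_i=\Phi(U_k,U_j,\cdot,\cdot)|_H,\qquad\mu=\Phi|_H,
\end{equation}
extended to \( TY \) by orthogonal projection to \( H \).

\begin{proposition}
  \label{prop:form}
  The form \( \eta=d\nu \) has no zeros, \( \sigma \) is a
  right-handed definite triple on \( H \) with compatible volume form
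  \( \mu \), and \( \Phi \) is given by \eqref{eq:Phi}.
\end{proposition}

\begin{proof}
  Work at a point. Replacing \( U \) by \( (B^t)^{-1}U \) leaves
  \( H \) alone and changes \( (\eta,\theta,\sigma,\mu) \) by
  \eqref{eq:subst}. By Lemma \ref{lem:form} we may therefore assume
  that \( U \) is orthonormal. By transitivity, \( U \) then consists
  of the first three vectors of a frame in which \( \Phi=\Phi_0 \). In
  this frame the data are \eqref{eq:standard}.
\end{proof}

So for each \( t\in\nu(Y) \) the level set \( \X_t=\nu^{-1}(t) \) is a
principal \( T^3 \)-bundle over a four-manifold \( M \), the
\emph{reduction} at level \( t \). It has the connection \( \theta \),
with curvature \( F=d\theta \). On \( \X_t \) the forms \( \sigma \)
and \( \mu \) are invariant and horizontal, so they descend
to~\( M \). We omit pull-backs from the notation.

For any connection \( \theta \) on a \( T^3 \)-bundle over a
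four-manifold, and any \( \sigma \) and \( \mu \) on the base, the
Leibniz rule gives
\( d\psi=\theta\cdot(F\times\sigma)-\hat\theta\cdot d\sigma \).
Comparing coefficients of the \( \theta_i \) and \( \hat\theta_i \),
we get
\begin{equation}
  \label{eq:constraint}
  d\psi=0\quad\Longleftrightarrow\quad
  d\sigma=0\ \text{ and }\ F\times\sigma=0.
\end{equation}
If the self-dual part of \( F \) is written as
\( F_j^+=\sum_\ell\sigma_\ell A_{\ell j} \), then
\( \sigma_i\wedge F_j=2(QA)_{ij}\vol \). Thus \( F\times\sigma=0 \) is
the curvature condition of \cite{Madsen}:
\begin{equation}
  \label{eq:curv}
  QA=A^tQ.
\end{equation}

\begin{proposition}
  \label{prop:red}
  On the reduction \( M \), the triple \( \sigma \) is a weakly
  coherent symplectic triple and \( F \) satisfies \eqref{eq:curv}.
  Moreover \( M \), \( \sigma \), \( \mu \) and \( F \) are
  real-analytic.
\end{proposition}

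\begin{proof}
  The restriction of the closed form \( \Phi \) to \( \X_t \) is
  \( \psi \), so \eqref{eq:constraint} gives the first statement.
  Being Ricci-flat, \( g \) is analytic in harmonic coordinates
  \cite{DeTK}. The parallel form \( \Phi \) and the Killing fields
  \( U_i \) lie in the kernel of \( \nabla^*\nabla \), an elliptic
  operator with analytic coefficients, so they are analytic
  \cite{MN}. Hence so are the action, the function \( \nu \), the
  quotient \( M \) and the forms defined above.
\end{proof}

\section{Inversion via a potential}
\label{sec:inv}

Fix a four-manifold \( M \) with a right-handed weakly coherent
symplectic triple \( \sigma^0 \) and a compatible volume form
\( \vol_M \). Fix also a principal \( T^3 \)-bundle \( \X\to M \) with
a connection \( \theta^0 \) whose curvature \( F \) satisfies
\( F\times\sigma^0=0 \).

By a \emph{collar} we mean an open set \( W\subset M\times\bR \) that
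meets each line \( \{x\}\times\bR \) in an interval containing
\( 0 \). Its preimage in \( \X\times\bR \) is denoted by \( Y_W \).
For forms depending on \( t\in\bR \), a prime is the
\( t \)-derivative and \( d \) is the exterior derivative at
fixed~\( t \).

Over a collar, consider a \( t \)-dependent connection \( \theta \),
definite triple \( \sigma \) and compatible volume form \( \mu \),
equal to \( \theta^0 \), \( \sigma^0 \) and \( \vol_M \) at \( t=0 \).
The triple stays right-handed, so by Lemma \ref{lem:form} formula
\eqref{eq:Phi} with \( \eta=dt \) defines an invariant
\( \Spin(7) \)-structure \( \Phi \) on \( Y_W \). We always compute
\( Q \) with the \emph{fixed} volume form,
\( \sigma_i\wedge\sigma_j=2q_{ij}\vol_M \), and write \( Q^0 \) for
its initial value.

\begin{proposition}
  \label{prop:potential}
  The form \( \Phi \) is closed if and only if
  \begin{equation}
    \label{eq:ansatz}
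    \theta=\theta^0+\alpha',\qquad
    \sigma=\sigma^0+tF+d\alpha,\qquad
    \mu=\frac{\det Q}{\det Q^0}\vol_M,
  \end{equation}
  where \( \alpha \) is a \( t \)-dependent triple of one-forms on
  \( M \) satisfying
  \begin{equation}
    \label{eq:main}
    \alpha''\times\sigma=d\tau,\qquad
    \alpha|_{t=0}=\alpha'|_{t=0}=0.
  \end{equation}
\end{proposition}

\begin{proof}
  The exterior derivative of \( \Phi \) on \( Y_W \) is
  \( d\psi+dt\wedge(\psi'-d\beta) \). By \eqref{eq:constraint} we have
  \( d\psi=0 \) at \( t=0 \), and \( \psi'=d\beta \) implies
  \( (d\psi)'=0 \). So \( \Phi \) is closed exactly when
  \( \psi'=d\beta \). The Leibniz rule gives
  \begin{align*}
    \psi'&=\mu'-\theta\cdot(\theta'\times\sigma)
           -\hat\theta\cdot\sigma',\\
    d\beta&=\tau\cdot d\theta-\theta\cdot d\tau
           -\hat\theta\cdot d\theta.
  \end{align*}
  As \( \theta' \) and \( d\theta \) are forms on \( M \), these agree
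  if and only if
  \begin{equation}
    \label{eq:three}
    \sigma'=d\theta,\qquad\theta'\times\sigma=d\tau,\qquad
    \mu'=\tau\cdot\sigma'.
  \end{equation}
  There is a unique \( \alpha \) with \( \alpha'=\theta-\theta^0 \)
  and \( \alpha|_{t=0}=0 \). The first equation of \eqref{eq:three}
  then says \( \sigma=\sigma^0+tF+d\alpha \), and the second is
  \eqref{eq:main}. For the third, write \( \mu=f\vol_M \). Using
  \eqref{eq:dual} and the symmetry of \( Q^{-1}=(q^{ij}) \), we have
  \begin{equation*}
    \tau\cdot\sigma'
    =\tfrac12f\sum_{i,j=1}^3q^{ij}(\sigma_i\wedge\sigma_j)'
    =\Tr(Q^{-1}Q')\,\mu=(\log\det Q)'\,\mu.
  \end{equation*}
  So the third equation says that \( \mu/\det Q \) is independent of
  \( t \).
\end{proof}

\begin{remark}
  The equations \eqref{eq:three} are equivalent to those in the proof
  of \cite[Proposition 3.5]{Madsen}. The conservation law that
  integrates the last one has a simple meaning. In the coframe of
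  Lemma \ref{lem:form} one finds
  \( {*dt}=\pm(\det Q/f)^{1/2}\,\theta_{123}\wedge\vol_M \), so the
  law says that \( t \) is harmonic. A harmonic time coordinate fixes
  a volume form in the same way in the description of hyperK\"ahler
  four-manifolds by Ashtekar, Jacobson and Smolin \cite{AJS}.
\end{remark}

To solve \eqref{eq:main} for \( \alpha'' \) we need the following
fact. For orthonormal triples it is familiar from Pleba\'nski's
formalism \cite{Plebanski}, where it determines the connection on
self-dual forms.

\begin{lemma}
  \label{lem:iso}
  If \( \sigma \) is a definite triple on \( H \), then
  \( L_\sigma(a)=a\times\sigma \) is an isomorphism from
  \( (H^*)^3 \) to \( (\Lambda^3H^*)^3 \).
\end{lemma}

\begin{proof}
  Both spaces have dimension twelve, so it suffices to prove
  injectivity. If \( a\times\sigma=0 \), then
  \( a_\ell\wedge a_m\wedge\sigma_n \) is skew in \( \ell,m \) and
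  symmetric in \( m,n \), hence zero. Thus \( a_\ell\wedge a_m \) is
  anti-self-dual. Its square is zero, so it vanishes. It follows that
  \( a_i=c_i\xi \) for some numbers \( c_i \) and a one-form
  \( \xi\ne0 \). Now \( \xi\wedge(c_j\sigma_k-c_k\sigma_j)=0 \), so
  \( c_j\sigma_k-c_k\sigma_j \) is divisible by \( \xi \) and has
  square zero. Definiteness gives \( c_j=c_k=0 \).
\end{proof}

\begin{proposition}
  \label{prop:CK}
  Suppose \( M \), \( \sigma^0 \), \( \vol_M \) and \( F \) are
  real-analytic, and define \( \sigma \) and \( \mu \) by
  \eqref{eq:ansatz}. Then \eqref{eq:main} has a real-analytic solution
  on some collar, with \( \sigma \) definite. Any two such solutions
  agree where both are defined.
\end{proposition}

\begin{proof}
  Definiteness is an open condition. While it holds, Lemma
  \ref{lem:iso} lets us write the equation as
  \begin{equation*}
    \alpha''=L_\sigma^{-1}\,
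    d\Bigl(\frac{\det Q}{\det Q^0}\,Q^{-1}\sigma\Bigr),\qquad
    \sigma=\sigma^0+tF+d\alpha.
  \end{equation*}
  In a chart on \( M \) this has the form
  \( \alpha''=R(t,x,\partial_x\alpha,\partial_x^2\alpha) \), with
  \( R \) analytic near the initial values. For such a system with
  analytic initial data, the Cauchy--Kovalevskaya Theorem
  \cite[Chapter 1]{Folland} gives a unique analytic germ of a solution
  at each point \( (x,0) \). Represent these germs on sets
  \( O_x\times(-\varepsilon_x,\varepsilon_x) \) where \( \sigma \) is
  definite. Two analytic solutions agree near \( t=0 \), and hence
  along each common \( t \)-interval. This proves uniqueness, and
  shows that the local solutions patch together on the union of these
  sets, which is a collar.
\end{proof}

We can now prove Madsen's theorem, including the fact that its two
constructions are inverse to each other.

\begin{theorem}
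  \label{thm:main}
  Suppose \( T^3 \) acts freely on a torsion-free
  \( \Spin(7) \)-manifold \( (Y,\Phi) \), preserving \( \Phi \), with
  multi-moment map \( \nu \). For every \( t\in\nu(Y) \), the level
  set \( \X_t \) is a principal \( T^3 \)-bundle over a four-manifold
  that has a real-analytic weakly coherent symplectic triple, and the
  curvature of this bundle satisfies \eqref{eq:curv}.

  Conversely, suppose a four-manifold \( M \) has a weakly coherent
  symplectic triple \( \sigma^0 \), a compatible volume form
  \( \vol_M \), and a closed form \( F\in\Omega^2(M,\bR^3) \) with
  integral periods satisfying \eqref{eq:curv}, all real-analytic. Then
  there is a principal \( T^3 \)-bundle \( \X\to M \) with a
  connection \( \theta^0 \) of curvature \( F \). For any such
  \( (\X,\theta^0) \), the data determine a \( T^3 \)-invariant
  torsion-free \( \Spin(7) \)-structure on a neighbourhood of
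  \( \X\times\{0\} \) in \( \X\times\bR \). It has multi-moment map
  \( t \), and its reduction at level zero is
  \( (\theta^0,\pm\sigma^0,\vol_M) \), with the sign that makes the
  triple right-handed.

  Applied to a reduction of \( (Y,\Phi) \), this construction recovers
  \( \Phi \) near the level set.
\end{theorem}

\begin{proof}
  The first part is Proposition \ref{prop:red}.

  For the converse, a closed two-form with integral periods is the
  curvature of a connection on a principal \( \bR/\bZ \)-bundle
  \cite{Kobayashi}. Applying this to each \( F_i \) gives
  \( (\X,\theta^0) \). On components of \( M \) where \( \sigma^0 \)
  is not right-handed, replace it by \( -\sigma^0 \); this preserves
  \( F\times\sigma^0=0 \). Propositions \ref{prop:CK} and
  \ref{prop:potential} now give an invariant closed
  \( \Spin(7) \)-form \( \Phi \) on some \( Y_W \). From
  \eqref{eq:Phi} we read off \( \Phi(U_1,U_2,U_3,\cdot)=dt \). The
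  coframe of Lemma \ref{lem:form} is orthonormal, so \( \ker\theta \)
  is orthogonal to the orbits. Hence the reduction has connection
  \( \theta \), and \eqref{eq:data} returns \( \sigma \) and
  \( \mu \).

  Finally, start from \( (Y,\Phi) \) and add a constant to \( \nu \)
  so that the level is zero. The flow of the invariant analytic vector
  field \( Z=\nabla\nu/\lVert\nabla\nu\rVert^2 \) identifies a
  neighbourhood of \( \X_0 \) equivariantly with some \( Y_W \), in
  such a way that \( \nu=t \) and \( Z=\partial/\partial t \). As
  \( Z \) is orthogonal to the orbits and to \( H \), the forms
  \( \theta \), \( \sigma \) and \( \mu \) have no \( dt \)-component.
  By Propositions \ref{prop:form} and \ref{prop:potential}, \( \Phi \)
  therefore comes from the solution
  \( \alpha=\int_0^t(\theta-\theta^0) \) of \eqref{eq:main}. This
  solution is analytic, so it is the one in Proposition
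  \ref{prop:CK}.
\end{proof}

\begin{remark}
  The choice of sign is left implicit in \cite{Madsen}. It cannot be
  avoided, since by Proposition \ref{prop:form} the triple on a
  reduction is always right-handed.
\end{remark}

\section{Examples}
\label{sec:ex}

In our first example the potential vanishes. The second shows that
\eqref{eq:main} contains the Cauchy problem for Laplace's equation,
which explains the role of analyticity.

\begin{example}[HyperK\"ahler four-manifolds]
  Let \( \sigma^0 \) be a right-handed hyperK\"ahler triple, with
  \( \vol_M \) chosen so that \( Q^0=1 \). Suppose \( F=A\sigma^0 \)
  has integral periods, where \( A \) is a constant symmetric matrix.
  For \( \alpha=0 \) we get
  \begin{gather*}
    \sigma=(1+tA)\sigma^0,\qquad\mu=\det(1+tA)^2\vol_M,\\
    \tau=\det(1+tA)^2(1+tA)^{-1}\sigma^0.
  \end{gather*}
  Thus \( d\tau=0 \), and \( \alpha=0 \) solves \eqref{eq:main} for as
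  long as \( 1+tA \) stays invertible. These are the structures of
  \cite[Example 4.2]{Madsen}, obtained here without integrating a
  differential equation.
\end{example}

\begin{example}[The Gibbons--Hawking ansatz]
  Let \( M=D\times\bR^2 \), where \( D \) is a disc with coordinates
  \( x_5,x_8 \) and \( \bR^2 \) has coordinates \( x_6,x_7 \). Put
  \( e_m=dx_m \). For a positive function \( V(x_5,x_8,t) \) consider
  \begin{equation*}
    \sigma=(Ve_{58}+e_{67},\ s_2,\ s_3),\qquad\mu=Ve_{5678},\qquad
    F=\sigma'|_{t=0}.
  \end{equation*}
  Then \( F\times\sigma^0=0 \), the form \( \mu/\det Q \) is
  independent of \( t \), and \( \tau=(\sigma_1,Vs_2,Vs_3) \).
  Equation \eqref{eq:main} gives \( \alpha_2=\alpha_3=0 \) and
  \( \alpha_1''=(\partial_8V)e_5-(\partial_5V)e_8 \). The remaining
  requirement \( \sigma=\sigma^0+tF+d\alpha \) is equivalent to
  \( \sigma''=d\alpha'' \), that is, to
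  \begin{equation*}
    V''+\partial_5^2V+\partial_8^2V=0.
  \end{equation*}
  The coframe of Lemma \ref{lem:form} gives the metric
  \begin{equation*}
    V(dt^2+dx_5^2+dx_8^2)+V^{-1}\theta_1^2
    +\theta_2^2+\theta_3^2+dx_6^2+dx_7^2,
  \end{equation*}
  which is the product of a Gibbons--Hawking metric \cite{GH} and a
  flat one.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AS} V.~Apostolov and S.~Salamon, \emph{K\"ahler reduction of
  metrics with holonomy \( G_2 \)}, Comm. Math. Phys. \textbf{246}
  (2004), 43--61.

\bibitem{AJS} A.~Ashtekar, T.~Jacobson and L.~Smolin, \emph{A new
  characterization of half-flat solutions to Einstein's equation},
  Comm. Math. Phys. \textbf{115} (1988), 631--648.

\bibitem{Bryant} R.~L. Bryant, \emph{Metrics with exceptional
  holonomy}, Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem{Bryant:nonemb} R.~L. Bryant, \emph{Nonembedding and
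  nonextension results in special holonomy}, The many facets of
  geometry, Oxford Univ. Press, 2010; arXiv:1205.7023.

\bibitem{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction
  of some complete metrics with exceptional holonomy}, Duke Math. J.
  \textbf{58} (1989), 829--850.

\bibitem{CLSS} V.~Cort\'es, T.~Leistner, L.~Sch\"afer and
  F.~Schulte-Hengesbach, \emph{Half-flat structures and special
  holonomy}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 113--158.

\bibitem{DeTK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity
  theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4)
  \textbf{14} (1981), 249--260.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry
  of four-manifolds}, Oxford Univ. Press, 1990.

\bibitem{Fernandez} M.~Fern\'andez, \emph{A classification of
  Riemannian manifolds with structure group \( \Spin(7) \)}, Ann. Mat.
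  Pura Appl. (4) \textbf{143} (1986), 101--122.

\bibitem{FY} J.~Fine and C.~Yao, \emph{Hypersymplectic 4-manifolds,
  the \( G_2 \)-Laplacian flow, and extension assuming bounded scalar
  curvature}, Duke Math. J. \textbf{167} (2018), 3533--3589.

\bibitem{Folland} G.~B. Folland, \emph{Introduction to partial
  differential equations}, second ed., Princeton Univ. Press, 1995.

\bibitem{GH} G.~W. Gibbons and S.~W. Hawking, \emph{Gravitational
  multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem{Hitchin} N.~Hitchin, \emph{Stable forms and special metrics},
  Contemp. Math. \textbf{288} (2001), 70--89.

\bibitem{Joyce} D.~D. Joyce, \emph{Compact 8-manifolds with holonomy
  \( \Spin(7) \)}, Invent. Math. \textbf{123} (1996), 507--552.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Principal fibre bundles with
  the 1-dimensional toroidal group}, T\^ohoku Math. J. (2) \textbf{8}
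  (1956), 29--45.

\bibitem{Madsen} T.~B. Madsen, \emph{Spin(7)-manifolds with
  three-torus symmetry}, J. Geom. Phys. \textbf{61} (2011),
  2285--2292. Numbering as in arXiv:1104.3089.

\bibitem{MS:closed} T.~B. Madsen and A.~Swann, \emph{Closed forms and
  multi-moment maps}, Geom. Dedicata \textbf{165} (2013), 25--52.
  Numbering as in arXiv:1110.6541.

\bibitem{MS:larger} T.~B. Madsen and A.~Swann, \emph{Multi-toric
  geometries with larger compact symmetry}, Q. J. Math. \textbf{76}
  (2025); arXiv:2407.03693.

\bibitem{MN} C.~B. Morrey and L.~Nirenberg, \emph{On the analyticity
  of the solutions of linear elliptic systems of partial differential
  equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{Petcu} A.~M. Petcu, \emph{The hypersymplectic flow descended
  from the \( G_2 \)-Laplacian coflow}, arXiv:2604.18554.

\bibitem{Plebanski} J.~F. Pleba\'nski, \emph{On the separation of
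  Einsteinian substructures}, J. Math. Phys. \textbf{18} (1977),
  2511--2520.

\end{thebibliography}

\end{document}
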